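# A universal hyperbolic 3-manifold for homology cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed hyperbolic homology 3-sphere $U$ such that every closed oriented 3-manifold is homology cobordant to a finite unbranched cover of $U$. The cobordisms are invertible, are homology cobordisms with twisted coefficients, and can be made equivariant for any free action of a finite group. It follows that the covers of one manifold represent every element of the homology cobordism group, and have every finitely generated abelian group as first homology. They also realize every finite group that acts freely on a homology sphere. Along the way we construct a universal link in $S^3$ whose lifts are all null-homotopic.

## 1. Introduction

Which geometric families of 3-manifolds are large enough to represent every homology cobordism class? Seifert fibered spaces do not even generate the homology cobordism group [HHSZ], and Mares, Nozaki and Taniguchi [MNT] recently showed that graph manifolds do not either. Hyperbolic manifolds do suffice, by a theorem of Myers [My]. Ruberman [R] showed that the cobordisms can be chosen invertible. Auckly, Kim, Melvin and Ruberman [AKMR] extended this to twisted coefficients and finite group actions.

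These hyperbolization theorems build a new hyperbolic manifold for each given 3-manifold, and give no relation between the results. For branched covers much more is known. Thurston [T] found a link over which every closed oriented 3-manifold is a branched cover of $S^3$. Hilden, Lozano, Montesinos and Whitten [HLMW] showed that every such manifold is the underlying space of a finite cover of one hyperbolic orbifold. The singular locus cannot simply be dropped from that statement, since $S^3$ covers only spherical manifolds.

We show that it can be dropped if one works up to homology cobordism. In other words, hyperbolization can be carried out among the covers of a single manifold.

All manifolds are smooth, compact and oriented, and 3-manifolds are connected. Covering maps and group actions preserve orientation. A cobordism $W$ from $M$ to $N$ is *invertible* if $W\cup_N W'\cong M\times I$ for some cobordism $W'$ from $N$ to $M$. Projection to $M$ then gives $W$ a system of coefficients in $\mathbb Z[\pi_1M]$. We call $W$ a *$\mathbb Z[\pi_1M]$-homology cobordism* if the inclusions of both ends induce isomorphisms on homology with these coefficients. Such a $W$ is in particular an ordinary homology cobordism.

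**Theorem A.** *There is a closed hyperbolic integral homology 3-sphere $U$ with the following property. Every closed 3-manifold $M$ is invertibly $\mathbb Z[\pi_1M]$-homology cobordant to a finite cover $N$ of $U$, whose degree can be taken arbitrarily large. If a finite group $G$ acts freely on $M$, then the cobordism and its inverse can be chosen $G$-equivariant, with $G$ acting on $N$ by deck transformations over $U$.*

The first consequence concerns the question we began with.

**Corollary B.** *Every element of the integral or rational homology cobordism group is represented by infinitely many finite covers of $U$.*

Lin [L] has studied how the hyperbolic geometry of a homology sphere constrains its homology cobordism class. Corollary B shows that belonging to the commensurability class of $U$ imposes no constraint.

The homology of the covers of $U$ can be prescribed exactly.

**Corollary C.** *For every closed 3-manifold $M$, some finite cover $N$ of $U$ has the same cohomology ring and linking form as $M$, and there is a surjection $\pi_1N\to\pi_1M$ with perfect kernel. In particular, every finitely generated abelian group is the first homology of a finite cover of $U$.*

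The equivariant statement places several known constructions of group actions inside one commensurability class.

**Corollary D.** *A finite group that acts freely on some integral homology 3-sphere acts by deck transformations on an integral homology sphere covering $U$. For every finite group $G$ and finitely generated $\mathbb Q[G]$-module $A$, the group $G$ acts by deck transformations on a finite cover $N$ of $U$ with $H_1(N;\mathbb Q)\cong A$.*

Invertibility has a consequence in dimension four.

**Corollary E.** *Any two homeomorphic closed simply connected smooth 4-manifolds differ by removing a homology ball and gluing in another, where the common boundary of the two balls is a finite cover of $U$.*

**Remark.** The closest earlier results on unbranched covers are due to Sun and Liu. For any closed hyperbolic 3-manifold, Sun [Su] found a finite cover whose first homology contains a given finite abelian group as a summand. Liu and Sun [LS] found a finite cover with a degree one map onto a given $M$. Those covers may carry a great deal of additional homology. Theorem A removes all of it, for a particular base, and realizes the map by a cobordism.

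The base cannot be arbitrary. A manifold with $b_1>0$ has no homology sphere among its finite covers, and [MNT] rules out every graph manifold.

The proof has two parts. The first produces a universal link with close control over its lifts. For a branched cover over a framed link, a lifted component has *type $(k,d)$* if the map on its neighborhood $D^2\times S^1$ is $(z,w)\mapsto(z^k,w^d)$.

**Proposition 1.1.** *For every $k\ge2$ there is a zero-framed link $\mathcal L\subset S^3$, with unknotted components and zero linking numbers, that has the following property. Every closed 3-manifold $M$ admits branched covering maps to $S^3$ over $\mathcal L$, of arbitrarily large degree, in which each component of the preimage of $\mathcal L$ is null-homotopic in $M$ and has type $(1,1)$ or $(k,1)$.*

The second part removes the branching. We replace a neighborhood of each component of $\mathcal L$ by a homology solid torus made from two Poincaré spheres. This piece has an irregular unbranched cover that imitates branching of index 19 along one boundary component. Its other boundary components are closed off by cyclic covers of the exterior of an unknot. We obtain a non-hyperbolic manifold whose covers represent every homology cobordism class. One application of [AKMR] then finishes the proof. The twisted coefficients in that theorem are essential, since they let us hyperbolize all the covers at once.

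Some ideas are borrowed. Using cyclic covers to generate periodic patterns goes back to the work on universal links [T, HLMW]. Surgery diagrams made of small circles are familiar from Matveev and Polyak [MP]. Luft and Sjerve [LuS] pulled back the universal cover of the Poincaré sphere along degree one maps, and Baker, Boileau and Wang [BBW] constructed infinite towers of hyperbolic homology spheres. Section 5 is in the spirit of these last two papers.

## 2. Technical background

### Invertible homology cobordisms

It is convenient to treat a cobordism and its inverse together.

**Definition 2.1.** Let $M$ and $N$ be 3-manifolds whose boundaries, if nonempty, have been identified. Write $M\preceq N$ if there is a proper embedding of $N$ in $M\times(0,1)$, with $\partial N=\partial M\times\{1/2\}$, such that

- $N$ separates $M\times\{0\}$ from $M\times\{1\}$, and
- the projection $N\to M$ has degree one and induces isomorphisms on homology with coefficients in $\mathbb Z[\pi_1M]$.

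Write $M\preceq_{\mathbb Z}N$ for the same condition with integer coefficients.

**Lemma 2.2.** *Let $M$ be closed.*

**a)** *$M\preceq N$ if and only if $M$ is invertibly $\mathbb Z[\pi_1M]$-homology cobordant to $N$.*

**b)** *If $M\preceq N$ and $N\preceq N'$, then $M\preceq N'$.*

**c)** *Suppose $M\preceq N$, and let $\tilde M\to M$ be a finite cover. The preimage $\tilde N$ of $N$ in $\tilde M\times I$ is connected and invariant under deck transformations, and $\tilde M\preceq\tilde N$.*

**d)** *Let $V_i\subset M$ be disjoint solid tori with null-homotopic cores, and suppose $V_i\preceq_{\mathbb Z}Z_i$. If $N$ is obtained from $M$ by replacing each $V_i$ with $Z_i$, then $M\preceq N$.*

*Proof.* Put $\pi=\pi_1M$ and use coefficients in $\mathbb Z[\pi]$.

a) Write $M\times I=W\cup_NW'$. By excision,
$$H_*(M\times I,N)=H_*(W,N)\oplus H_*(W',N).$$
If $M\preceq N$, these groups vanish. Then $N\to W$ and $W\to M\times I$ are homology equivalences, and hence so is $M\times\{0\}\to W$. Conversely, if $W$ is a homology cobordism, then $W\to M\times I$ is a homology equivalence, and hence so is $N\to M\times I$.

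b) Embed $N'$ in a collar of $N$ in $M\times I$. The map $N'\to N$ induces a chain homotopy equivalence of free $\mathbb Z[\pi_1N]$-complexes. It is therefore a homology equivalence for every coefficient module, in particular for $\mathbb Z[\pi]$.

c) The relation $M\preceq N$ says that the preimage of $N$ in the universal cover of $M\times I$ has the homology of that cover. In particular this preimage is connected. Both spaces are unchanged when we pass to $\tilde M$.

d) Take the union of $(M-\bigcup V_i)\times\{1/2\}$ with the submanifolds $Z_i\subset V_i\times I$. The coefficient system is trivial over each $V_i$, so $Z_i\to V_i$ is a homology equivalence for it. Now apply the Mayer–Vietoris sequence and the five lemma. ∎

The only hyperbolic geometry we need is the following case of [AKMR, Theorem A], in which the group is trivial.

**Theorem 2.3** (Auckly–Kim–Melvin–Ruberman). *For every closed 3-manifold $M$ there is a closed hyperbolic 3-manifold $N$ with $M\preceq N$.*

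### Doubly slice knots

Call a knot $J$ in a homology sphere $\Sigma$ *doubly slice* if $\Sigma$ embeds in $S^4$ so that $J$ is its transverse intersection with an unknotted 2-sphere.

**Lemma 2.4.** **a)** *Let $Z$ be the exterior of a doubly slice knot. Identify $\partial Z$ with the boundary of a solid torus $V$, preserving orientation, so that the Seifert longitude is the meridian of $V$. Then $V\preceq_{\mathbb Z}Z$.*

**b)** *If $(\Sigma_1,J_1)$ and $(\Sigma_2,J_2)$ are doubly slice, then so are $(\Sigma_1\#\Sigma_2,\,J_1\#J_2)$ and $(\Sigma_1\#\Sigma_2,\,J_1)$.*

*Proof.* a) The exterior of the unknotted sphere is $D^3\times S^1\cong V\times I$. It contains $Z$ as a separating hypersurface with boundary $(\text{equator})\times S^1=\partial V\times\{1/2\}$. The manifold $Z$ is a homology circle whose first homology is generated by the meridian of the knot, which is the $S^1$ factor. So $Z\to V$ is an integral homology equivalence, and the Seifert longitude is the meridian of $V$. Any other boundary identification as in the statement differs from this one by a diffeomorphism that extends over $V$.

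b) Form the connected sum of the two 4-spheres at points of $\Sigma_1$ and $\Sigma_2$. For the first statement, choose these points on the knots. For the second, discard the second 2-sphere and choose a point off $J_1$. ∎

### Branched covers and caps

A framing identifies a closed neighborhood of a knot, called its *tube*, with $D^2\times S^1$. We write $\mu$ and $\lambda$ for the meridian and longitude. A branched cover over a link is allowed to be unbranched along any of the lifted components.

The boundary of a tube of type $(k,d)$ is the cover of the torus with subgroup $\langle k\mu,d\lambda\rangle$, and its meridian is $k\mu$. We will build covers by gluing pieces along tori. Two covers of a torus with the same subgroup will always be glued by an isomorphism of covers. Permutations act on the right.

Let $C\subset S^3$ be a zero-framed unknot. Its exterior is a solid torus with meridian $\lambda$. We call the $j$-fold cyclic cover of this exterior the *cap* $E_j(C)$. It has two properties that we will use.

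- It is a solid torus, its boundary has subgroup $\langle j\mu,\lambda\rangle$, and its meridian is a lift of $\lambda$.
- A knot having linking number zero with $C$ lifts homeomorphically to curves that are null-homotopic in the cap.

## 3. Periodic surgery diagrams

In this section we find one doubly periodic link that contains a zero-framed surgery diagram for every closed 3-manifold. We use the following Kirby move.

**Lemma 3.1.** *Suppose a framed link contains components $K'$ and $K''$, with framings $a'$ and $a''$, and a zero-framed unknot $R$. Assume that $R$ bounds a disk meeting the rest of the link in exactly two points, one on $K'$ and one on $K''$. Orient $K'$ and $K''$ to cross the disk in opposite directions, and let $K$ be their band sum along an arc in the disk. Then replacing $K'\cup K''\cup R$ by $K$, with framing $a'+a''+2\operatorname{lk}(K',K'')$, does not change the surgered manifold.*

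*Proof.* Slide $K'$ over $K''$ along the arc. This frees it from $R$. Now $R$ is a zero-framed meridian of $K''$, so these two components can be deleted [GS, Chapter 5]. ∎

We call $R$ a *ring*. The reverse move, which splits one component into two across a band and adds a ring, is a *cut*.

**Lemma 3.2.** *There is a finite set $\mathcal S$ of unknots in $\mathbb R^2\times(0,1)\subset S^3$ with the following property. Every closed 3-manifold is obtained by zero-framed surgery on a link whose components are translates of members of $\mathcal S$ by vectors in $\mathbb Z^2$.*

*Proof.* Every closed 3-manifold is surgery on a link $L$ with even framings [K]. We put $L$ in a standard form, cut it into small pieces, and then correct the framings.

*Standard form.* Some set of crossing changes turns $L$ into an unlink $O$. Hence there are disjoint arcs with ends on $O$ from which $L$ can be recovered. Along each arc, one pushes a narrow finger of $O$ from the initial point and hooks it around $O$ at the terminal point.

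Choose disjoint disks spanning $O$ and transverse to the arcs. By an ambient isotopy, shrink each disk to a thin band that contains its intersections with the arcs. Together with its fingers, each disk becomes a tree of bands, whose boundary is a component of $L$.

A generic projection now describes $L$ by a plane graph with vertices of valence at most four. Each edge stands for a flat band. Each vertex stands for one of the following pictures:

- a free end of a band, or a half twist in a band;
- a junction of three bands;
- one band passing over another, or piercing another;
- the end of a band hooked around one edge of another band.

Move the graph by an isotopy of the plane into the 1-skeleton of the integer grid, with its vertices at lattice points. Divide the plane into unit square *tiles* centered at the lattice points. We add straight and bent bands to the list of pictures, and fix a model for each picture in each of its finitely many positions. The part of $L$ over each tile is then a translate of one of finitely many models.

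*Cutting.* Cut every band at each place where it passes from one tile to the next. Since the bands of each component form a tree, every cut splits a component in two, as Lemma 3.1 requires. The resulting link consists of rings and of *pieces* lying over single tiles. Each piece bounds an embedded disk, so it is unknotted. Up to integer translation there are only finitely many pieces and rings.

*Framings.* Give all pieces framing zero and undo the cuts. A component of $L$ then acquires framing twice the sum of the pairwise linking numbers of its pieces. This differs from its original framing by an even integer.

Dilating the drawing only inserts straight tiles, and does not change these integers. After a large dilation, each component has as many straight pieces as we need. We restore its original framing by changing the framing on some of them to $2$ or $-2$.

Finally, an unknot with framing $\pm2$ is a band sum of the two components of a zero-framed Hopf link with linking number $\pm1$. So two further cuts replace a straight piece of framing $\pm2$ by the same piece with framing zero, a small zero-framed Hopf link, and two rings. This adds only finitely many curves to the list. ∎

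Let $H\subset S^3$ be the Hopf link, with exterior $T^2\times I$. For $r\ge1$, let $h_r\colon S^3\to S^3$ be the branched cover over $H$ in which both lifted components have type $(r,r)$. On $T^2\times I$ it is multiplication by $r$ on the torus.

**Proposition 3.3.** *There is a link $\Lambda\subset T^2\times I$, each component of which is an unknot inside some ball in $T^2\times I$, with the following property. For every closed 3-manifold $M$ and all sufficiently large $r$, zero-framed surgery on some sublink of $h_r^{-1}(\Lambda)$ gives $M$.*

*Proof.* Choose an integer $q$ such that each member of $\mathcal S$ lies over a square of side less than $q-1$, and put $T^2=\mathbb R^2/q\mathbb Z^2$. The integer translates of members of $\mathcal S$ project to finitely many curves in $T^2\times I$, each an unknot in a ball. These curves may intersect one another.

Only finitely many relative positions of nearby translates occur. So there is an $\varepsilon\in(0,1)$ such that any two disjoint translates are more than $\varepsilon$ apart. Move each curve in $T^2\times I$ by a small generic translation, of length less than $\varepsilon/2$, so that the curves become disjoint. Let $\Lambda$ be their union.

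Consider a link supplied by Lemma 3.2. Its components remain disjoint during these small translations. It is therefore isotopic to a finite sublink of the preimage of $\Lambda$ in $\mathbb R^2\times I$. For large $r$, a box containing this sublink embeds in $(\mathbb R^2/rq\mathbb Z^2)\times I$. ∎

The zero framings on $\Lambda$ lift to zero framings, because each component is an unknot in a ball that lifts.

## 4. A universal link with null-homotopic lifts

We now prove Proposition 1.1. Fix $k\ge2$ and put $n=2k-1$. Let $x$ and $y$ be two interior points of a disk $D$.

### Branching and surgery from two parallel curves

**Lemma 4.1.** *The following branched covers of $D$ exist, with branch points among $x,y$ and all local degrees equal to $1$ or $n$.*

**a)** *For each $t\ge1$, a cover by a disk, of degree $1+t(n-1)$.*

**b)** *A cover by an annulus, whose boundary circles have degrees $1$ and $2n-3$.*

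*Proof.* a) Number the sheets $0,\dots,t(n-1)$. For $0\le s<t$, let $\sigma_s$ be an $n$-cycle on the sheets $s(n-1),\dots,(s+1)(n-1)$. Take the monodromy around $x$ to be the product of the $\sigma_s$ with $s$ even, and around $y$ the product of those with $s$ odd. The cover is connected and has Euler characteristic $1$, so it is a disk.

b) Use $2n-2$ sheets, with monodromies
$$(1\ 2\ u_1\cdots u_{n-2})\quad\text{and}\quad(2\ 1\ v_1\cdots v_{n-2}).$$
Their product fixes $1$ and is a cycle on the remaining $2n-3$ sheets. The cover is connected, has two boundary circles, and has Euler characteristic $0$. ∎

**Proposition 4.2.** *There is a framed link $L\subset S^3$ such that every closed 3-manifold admits branched covering maps to $S^3$ over $L$, of arbitrarily large degree, in which each lifted component has type $(1,d)$ or $(n,d)$. Here $d$ may depend on the component.*

*Proof.* Give $H\cup\Lambda$ the zero framing, and choose disjoint tubes $D\times S^1$ about its components. Let $L$ consist of the two curves $\{x,y\}\times S^1$ in each tube, with their product framings.

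Given $M$, choose $r=1+t(n-1)$ large enough for Proposition 3.3. We modify the map $h_r$ in two ways.

First, on each of the two tubes over $H$, replace $(z,w)\mapsto(z^r,w^r)$ by $(z,w)\mapsto(g(z),w^r)$. Here $g$ is the map of Lemma 4.1a, parametrized to agree with $z^r$ on the boundary. The domain is still $S^3$. The map is now branched over $L$, and the lifts in these two tubes have types $(1,r)$ and $(n,r)$.

Next, let $\tilde C$ be a component of the sublink from Proposition 3.3, lying over a component $C$ of $\Lambda$. Remove its tube, and glue in $A\times S^1\to D\times S^1$, where $A\to D$ is the annulus of Lemma 4.1b. The gluing is along the boundary torus of degree one. The other boundary torus has subgroup $\langle(2n-3)\mu,\lambda\rangle$. Attach the cap $E_{2n-3}(C)$ to it, mapped to $S^3$ by its covering projection.

The result is again a branched cover of $S^3$ over $L$. The lifts of $L$ in $A\times S^1$ have types $(1,1)$ and $(n,1)$. The cap is unbranched, so the lifts it contains have type $(1,d)$.

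The meridian of the cap is $\{\mathrm{pt}\}\times S^1$. Thus $(A\times S^1)\cup E_{2n-3}(C)$ is a solid torus whose meridian is the longitude of $\tilde C$. We have therefore performed zero-framed surgery on $\tilde C$.

Doing this for every component of the sublink changes the domain to $M$. The degree is at least $r^2$. ∎

### Making the lifts null-homotopic

The lifts of $L$ may be long and homotopically essential. We correct both defects with a satellite construction.

**Lemma 4.3.** *There is a link $\eta=\eta_1\cup\eta_2$ in $V=D^2\times S^1$ with the following properties.*

**a)** *Each $\eta_i$ bounds an embedded disk in $V$, whose algebraic intersection with the other component is zero. We frame $\eta_i$ by this disk.*

**b)** *For each $d\ge1$, the map $(z,w)\mapsto(z^n,w^d)$ on $\partial V$ extends to a branched cover $V\to V$ over $\eta$ in which each lifted component is null-homotopic and has type $(1,1)$ or $(k,1)$.*

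*Proof.* Regard $S^3$ as the double of the ball $D\times I$. Let $S$ be the sphere between the two halves, and let $\eta$ be the double of $\{x,y\}\times I$. This is a two-component unlink, and
$$\pi_1(S^3-\eta)=\pi_1(D-\{x,y\}).$$

Choose a proper arc $\delta\subset D$ separating $x$ from $y$. Its endpoints divide $\partial D$ into arcs $e_1,e_2$. We orient these so that $a=e_1\delta^{-1}$ and $b=\delta e_2$ are meridians forming a free basis, with $ab=\partial D$.

Apply $k-1$ Dehn twists along $\partial D\times\{1/2\}$ to the simple closed curve $\partial(\delta\times I)\subset S$, and call the result $\gamma$. For a suitable direction of twisting, $\gamma$ represents
$$\omega=(e_1e_2)^{k-1}\,\delta\,(e_2e_1)^{-(k-1)}\,\delta^{-1}=(ab)^{k-1}(ba)^{-(k-1)}.$$

Since $\gamma$ lies on a sphere, it is unknotted. Take $V$ to be its exterior, with $\mu$ the Seifert longitude of $\gamma$ and $\lambda$ its meridian.

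The curve $\gamma$ has the two points of $\eta_1\cap S$ on one side and the two points of $\eta_2\cap S$ on the other. So each $\gamma\cup\eta_i$ is an unlink, and $\eta_i$ bounds a disk in $V$. Since $\operatorname{lk}(\eta_1,\eta_2)=0$, this proves a).

For b), let $a$ and $b$ act on $\mathbb Z/n$ by the $k$-cycles
$$a=(0\ \ 1\ \cdots\ k-1),\qquad b=(0\ \ k\ \ k+1\ \cdots\ 2k-2).$$
The corresponding branched cover of $D$ is connected and has Euler characteristic $n-2(k-1)=1$, so it is a disk. Hence the branched cover of $S^3$ is $S^3$, and the preimage of $S$ is a sphere. The longitudes of the unlink $\eta$ are null-homotopic in its complement. So every lift of $\eta$ has type $(1,1)$ or $(k,1)$.

The permutation $c=ab$ is $i\mapsto i+1$, and $ba=a^{-1}ca$. Therefore
$$\omega=\bigl(c^{k-1}a^{-1}c^{-(k-1)}\bigr)\,a .$$
The first factor is a cycle with support $\{-(k-1),\dots,0\}$. The second is a cycle with support $\{0,\dots,k-1\}$. These supports cover $\mathbb Z/n$ and meet in one point, so $\omega$ is an $n$-cycle.

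Thus the preimage $\tilde\gamma$ of $\gamma$ is a single curve on a sphere. It is unknotted, and its Seifert framing is lifted from that of $\gamma$, because both framings come from the spheres. The exterior $V'$ of $\tilde\gamma$ is therefore a solid torus. Its boundary has subgroup $\langle n\mu,\lambda\rangle$ and its meridian is $n\mu$.

Let $F$ be a disk spanning $\gamma$ and transverse to $\eta$. The preimage of $F$ is a Seifert surface for $\tilde\gamma$. A lift $\tilde\eta_i$ maps homeomorphically to $\eta_i$, so
$$\operatorname{lk}(\tilde\gamma,\tilde\eta_i)=F\cdot\eta_i=0.$$
Hence $\tilde\eta_i$ is null-homotopic in $V'$. This proves b) for $d=1$.

For general $d$, pass to the $d$-fold cyclic cover of $V'$. The tubes of the curves $\tilde\eta_i$ lift homeomorphically to it, and their cores remain null-homotopic. ∎

*Proof of Proposition 1.1.* Form $\mathcal L$ by placing a copy of $\eta$ in a tube about each component of $L$. By Lemma 4.3a, the components of $\mathcal L$ are zero-framed unknots with zero linking numbers.

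Take a map $M\to S^3$ from Proposition 4.2. On a tube of type $(1,d)$, leave it unchanged. There the curves $\eta_i$ lift homeomorphically to null-homotopic curves. On a tube of type $(n,d)$, replace it by the map of Lemma 4.3b, which has the same boundary values. The new map has all the required properties. ∎

## 5. Removing the branching and the proof of Theorem A

Let $P$ be the Poincaré sphere, viewed as the 5-fold cyclic branched cover of $S^3$ over a trefoil $T$. Let $K\subset P$ be the branch curve. It is the singular fiber of order five in $P=\Sigma(2,3,5)$. In the 120-sheeted universal cover $S^3\to P$, the preimage of $K$ consists of 12 Hopf fibers, each covering $K$ with degree 10 (see [KS]).

Put
$$(\Sigma,J)=(P,K)\,\#\,{-(P,K)}.$$
Let $Z$ be the exterior of $J$, with meridian $m$ and Seifert longitude $\ell$.

**Lemma 5.1.** *The knot $J\subset\Sigma$ is doubly slice. Moreover, there is a finite unbranched cover $p\colon\tilde\Sigma\to\Sigma$ by a homology sphere with the following properties.*

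**a)** *The preimage of $J$ consists of one component $\tilde J$ of degree 19, and 22 components of degree 10.*

**b)** *The Seifert framing of $J$ lifts to the Seifert framing of $\tilde J$.*

**c)** *The knot $\tilde J\subset\tilde\Sigma$ is doubly slice.*

*Proof.* By Zeeman's theorem on 1-twist-spun knots [Z], the knot $T\#{-T}$ is a cross-section of an unknotted 2-sphere in $S^4$. The 5-fold cyclic cover of $S^4$ branched over that sphere is again $S^4$, with unknotted branch set. The preimage of the cross-section is $(\Sigma,J)$. So $J$ is doubly slice.

Let $P^\circ$ be $P$ with a small open ball centered on $K$ removed, so that $\Sigma=P^\circ\cup-P^\circ$. The universal cover of $P^\circ$ is $S^3$ with 120 balls removed, ten from each of the 12 Hopf fibers. Choose one boundary sphere $S_0$. Attach a copy of $-P^\circ$ to each of the other 119, and call the result $Q$. Set
$$\tilde\Sigma=Q\cup_{S_0}-Q .$$
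The maps on the pieces fit together to give an unbranched cover $p\colon\tilde\Sigma\to\Sigma$ of degree 239.

Let $\tilde J$ be the lift of $J$ that passes through $S_0$. Over $P^\circ$ it consists of ten arcs of a Hopf fiber in $Q$, and nine arcs in copies of $P^\circ$ contained in $-Q$. Its degree is therefore 19. The other eleven Hopf fibers in each of $Q$ and $-Q$ give components of degree 10. This proves a).

The reflection exchanging $Q$ and $-Q$ covers the reflection exchanging $P^\circ$ and $-P^\circ$. Frame $J$ by doubling a framing of the arc $K\cap P^\circ$. This framing and its lift to $\tilde J$ are preserved by orientation-reversing diffeomorphisms. Both therefore have self-linking number zero, which proves b).

Finally, a Hopf fiber is unknotted. So $(\tilde\Sigma,\tilde J)$ is the connected sum of nine copies of $(\Sigma,J)$ and 110 copies of $\Sigma$, the latter summed on away from the knot. Now c) follows from Lemma 2.4b. ∎

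Let $\tilde Z$ be the exterior of $\tilde J$ in $\tilde\Sigma$. It is the union of $p^{-1}(Z)$ and 22 solid tori.

To *splice* $Z$ along a framed knot means to replace its tube by $Z$, identifying $\ell$ with $\mu$ and $m$ with $\lambda$. By Lemmas 2.2d and 2.4a, if $Y'$ is obtained from a closed manifold $Y$ by splicing $Z$ along null-homotopic knots, then $Y\preceq Y'$.

We can now prove the main theorem. By Lemma 2.2a, it may be restated as follows.

**Theorem A.** *There is a closed hyperbolic homology sphere $U$ such that every closed 3-manifold $M$ satisfies $M\preceq N$ for finite covers $N$ of $U$ of arbitrarily large degree. If $G$ acts freely on $M$, then $N\subset M\times I$ can be chosen invariant, with $G$ acting on $N$ by deck transformations over $U$.*

*Proof.* Let $\mathcal L=\mathcal L_1\cup\dots\cup\mathcal L_s$ be the link of Proposition 1.1 for $k=19$, and let $X$ be its exterior. Splice $Z$ along every component to obtain
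$$U_0=X\cup Z_1\cup\dots\cup Z_s .$$
Then $S^3\preceq U_0$. By Theorem 2.3, there is a closed hyperbolic manifold $U$ with $U_0\preceq U$. Since $S^3\preceq U$, it is a homology sphere.

Given $M$, let $f\colon M\to S^3$ be a branched cover as in Proposition 1.1. We convert $f$ into an unbranched cover of $U_0$ in two steps.

*Replacing the tubes.* Splice $Z$ along each lift of $\mathcal L_i$ of type $(1,1)$, and map this copy of $Z$ to $Z_i$ by the identity.

Now consider a lift of $\mathcal L_i$ of type $(19,1)$. The boundary of its tube has subgroup $\langle19\mu,\lambda\rangle$. The boundary of $\tilde Z$ covers $\partial Z_i$ with subgroup $\langle19\ell,m\rangle$, which is the same subgroup. So we can replace the tube by $\tilde Z$, and map $p^{-1}(Z)\subset\tilde Z$ to $Z_i$ by $p$. By Lemma 5.1b, the meridian $19\mu$ of the tube is identified with the Seifert longitude of $\tilde J$.

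Call the resulting manifold $M_1$. All the replaced tubes have null-homotopic cores. Lemmas 5.1, 2.4a and 2.2d therefore give $M\preceq M_1$.

*Inserting the caps.* The map to $U_0$ is now defined everywhere on $M_1$ except on the 22 solid tori in each copy of $\tilde Z$. Consider one of these, in a copy lying over $Z_i$. Its meridian is a lift of $m=\lambda$, and its core has degree 10. Its boundary therefore has subgroup $\langle10\mu,\lambda\rangle$. We may thus identify this solid torus with the cap $E_{10}(\mathcal L_i)$, compatibly with the covering map on its boundary.

For $j\ne i$ we have $\operatorname{lk}(\mathcal L_i,\mathcal L_j)=0$. So the tube about $\mathcal L_j$ lifts homeomorphically to tubes in the cap with null-homotopic cores. Splice $Z$ along all of these lifts, in all of the caps, and map the new copies of $Z$ to the appropriate $Z_j$. Call the resulting manifold $N_0$. Then $M_1\preceq N_0$.

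The manifold $N_0$ is assembled from two kinds of pieces. The covers of $X$ are $f^{-1}(X)$ and the caps with their tubes removed. The covers of the $Z_i$ are copies of $Z$ and of $p^{-1}(Z)$. These are glued along their boundaries by isomorphisms of covers. Hence $N_0\to U_0$ is an unbranched cover, of degree at least $\deg f$.

*Hyperbolizing.* Let $N$ be the preimage of $U\subset U_0\times I$ in $N_0\times I$. By Lemma 2.2c, $N$ is a connected cover of $U$ of the same degree, and $N_0\preceq N$. Thus
$$M\preceq M_1\preceq N_0\preceq N,$$
and Lemma 2.2b gives $M\preceq N$.

*Equivariance.* If $G$ acts freely on $M$, apply what we have proved to $M/G$. This gives a finite cover $\bar N$ of $U$ with $M/G\preceq\bar N$. By Lemma 2.2c, the preimage $N$ of $\bar N$ in $M\times I$ is connected and $G$-invariant, and $M\preceq N$. The two sides of $N$ are the required equivariant cobordism and its inverse. Since $N/G=\bar N$ covers $U$, the group $G$ acts by deck transformations over $U$. ∎

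## 6. Applications of universality

### Homology cobordism classes and homology groups

*Proof of Corollary B.* Apply Theorem A to a representative of the class. Covers of different degrees have different volumes, so infinitely many distinct manifolds occur. ∎

*Proof of Corollary C.* Let $M\preceq N$, with $N$ a finite cover of $U$. The projection $N\to M$ is a degree one homology equivalence, so it preserves the cohomology ring and the linking form.

The cover of $N$ pulled back from the universal cover of $M$ is connected and has trivial first homology. Hence $\pi_1N\to\pi_1M$ is onto, with perfect kernel.

For the last statement, take $M$ to be a connected sum of lens spaces and copies of $S^1\times S^2$. ∎

### Finite group actions

*Proof of Corollary D.* The first statement is the equivariant part of Theorem A applied to a homology sphere.

For the second, Bartel and Page [BP] construct a closed 3-manifold $M$ with a free $G$-action and $H_1(M;\mathbb Q)\cong A$. Apply Theorem A to this action. The projection $N\to M$ is an equivariant homology equivalence. ∎

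The first statement applies to the groups found by Milgram [Mi] and Madsen [Ma], which act freely on homology spheres but not on $S^3$. Taking $A=0$ in the second shows that every finite group acts freely on a rational homology sphere that covers $U$. This refines the theorem of Cooper and Long [CL].

### Exotic 4-manifolds

*Proof of Corollary E.* The two manifolds are h-cobordant. By the cork theorem [CFHS, Mat], they can be written as $E\cup_YC$ and $E\cup_YC'$ with $C$ and $C'$ contractible.

Apply Theorem A to $Y$, and write a collar of $Y$ in $E$ as $W\cup_NW'$, with $W$ adjacent to $Y$. Then $C\cup W$ and $C'\cup W$ are homology balls with boundary $N$. Their complements in the two 4-manifolds are the same. ∎

**Remark.** Theorem A leaves three refinements open.

1. We do not know whether $U$ can be arithmetic. That would produce infinitely many arithmetic integral homology spheres, whose existence appears to be unknown.
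2. We have treated only free actions. Some restriction is necessary, because the invariant trace field of $U$ bounds the order of any rotation of a finite cover of $U$. One may ask for a universal orbifold for actions with stabilizers of bounded order.
3. We do not claim that the homology balls in Corollary E are contractible. Our cobordisms are built from $P\#{-P}$, which bounds no contractible manifold [Ta].
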